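# How slowly does the kagomé antiferromagnet relax without disorder?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibrium relaxation of the classical Heisenberg kagomé antiferromagnet is studied on the infinite lattice, without reduction to an effective model. A ${\bf q}=0$ domain of side $\ell$ is shown to be an entropic trap that lasts for a time at least $T^{-c\ell}$. A telescopic hierarchy of domain rotations creates and destroys such traps in a time $T^{-C\ell}$. It is proved that at low temperature there is a translation-invariant Gibbs state in which a local autocorrelation function has a plateau at every time $T^{-k}$. Under Langevin dynamics the number of relaxation steps grows without bound as $T\to0$, and the relaxation time exceeds $\exp[c\ln^2(1/T)]$. The plateaus persist, in time average, for precessional dynamics with or without damping.

---

Glassy relaxation in magnets is normally blamed on energy barriers produced by quenched disorder. The classical kagomé antiferromagnet has no disorder, and its spins can be turned along closed loops at no cost in energy. Cherepanov [1] nevertheless proposed that it behaves as a glass, because nested domains turn over on widely different time scales. He estimated heuristically that the spin autocorrelation decays as $\exp[-{\rm const}\,(\ln w_0t)^{2\nu}]$ with $3/4\le\nu\le1$. The aim of this paper is to derive an infinite hierarchy of time scales rigorously from the Hamiltonian and to find its dependence on temperature.

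We put unit spins ${\bf S}_e$ on the edges of the triangular lattice $\mathbb T$ with unit spacing; the edge midpoints form the kagomé lattice. If ${\bf S}_\Delta$ is the total spin of a triangle and $J=1$,

$$H=\tfrac12\sum_\Delta|{\bf S}_\Delta|^2. \tag{1}$$

The spins move according to the generator

$$\mathcal L=\alpha\sum_e\left(T\nabla_e^2-\nabla_eH\cdot\nabla_e\right)+\gamma\sum_e({\bf S}_e\times\nabla_eH)\cdot\nabla_e,\qquad 0\le\alpha,\gamma\le1, \tag{2}$$

with semigroup $P_t$. The case $\alpha=0$ is pure precession, and $\alpha=1$, $\gamma=0$ is Langevin dynamics. A *state* $\mu$ will always mean a translation-invariant Gibbs state of (1). Every state is stationary for (2). It is reversible for Langevin dynamics, with Dirichlet form $T\mu(|\nabla u|^2)$ [2]. In two dimensions every state is also invariant under global spin rotations [3].

Much is known at the level of mode counting and simulation. Thermal fluctuations select coplanar states [4], which are foldings of the triangular lattice [5], and weakly favour the $\sqrt3\times\sqrt3$ state among them [6]. Cépas and Canals [7] postulated loop-flip rates for the discrete coplanar states and found frozen clusters and two time scales. Simulations of precession [8] gave algebraic relaxation times, attributed to loops whose flip rate is a power of $T$. Le, Lee and Chern [9] recently described a broad hierarchy of barriers numerically, using zero-point energies or loop lengths. They note that this static landscape does not itself establish glassy dynamics. I know of no earlier proof of a hierarchy of relaxation times for (1).

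Fix an edge at the origin. Let ${\bf S},{\bf S}'$ be the spins on the two edges next to it at that vertex; they are second neighbours on the kagomé lattice. The observable $Y={\bf S}\cdot{\bf S}'+1/2$ equals $3/2$ in the $\sqrt3\times\sqrt3$ state and $0$ in the ${\bf q}=0$ state. Let $G(t)$ be the equilibrium covariance of $Y(0)$ and $Y(t)$. Below, $c$ and $C$ are positive absolute constants that may change from line to line. We prove that *at every sufficiently low $T$ there is a state $\mu_T$ with the following two properties.*

**(A)** *For Langevin dynamics,*

$$G(t)\ge e^{-Ck^2}\quad\text{whenever}\quad t\le T^{-k},\quad 1\le k\le c\ln(1/T). \tag{3}$$

*For all $\alpha,\gamma$ the same bound holds for the variance of $t^{-1}\int_0^tY(s)\,ds$.*

**(B)** *For Langevin dynamics, each fixed $k\ge1$, and $T$ below a threshold depending on $k$,*

$$G(T^{-k})-G(T^{-Ck})\ge e^{-Ck^2}. \tag{4}$$

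If the state is unique, $\mu_T$ is that state. I do not prove uniqueness, nor (A) and (B) for every state. The difference in (4) is linear in the state, so it cannot be an artefact of mixing phases.

The proof has four parts. We bound the weight of non-coplanar configurations, show that ${\bf q}=0$ domains occur, bound their escape rate, and construct a route by which they do escape. The use of rare long-lived regions follows Huse and Fisher [10], and the use of an almost conserved quantity follows Mazur [11].

We begin with the geometry. Direct the edges along $0^\circ$, $120^\circ$ and $240^\circ$, so that each triangle is a directed cycle. Write ${\bf S}_{vw}={\bf S}_e=-{\bf S}_{wv}$ if $e$ runs from $v$ to $w$. In a ground state these are the edge vectors of a folding of $\mathbb T$ [5]. In general, two sides of a triangle $qpx$ obey ${\bf S}_{qp}\cdot{\bf S}_{qx}=1/2+O(|{\bf S}_\Delta|)$.

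A coplanar ground state is a colouring $\sigma$ of the edges by the azimuths $0,2\pi/3,4\pi/3$, with all three in each triangle. An edge is *folded* if the colourings of its two triangles are mirror images, and *flat* otherwise. In the ${\bf q}=0$ state all edges are flat. In the $\sqrt3\times\sqrt3$ state $\sigma^\circ$ all are folded, and $\sigma^\circ$ is invariant under reflection in every lattice line.

For an edge $e=qx$ with triangles $qpx$ and $qrx$, let $b_e$ be the smaller of $|\det({\bf S}_{qp},{\bf S}_{qx},{\bf S}_{qr})|$ and the same expression with $q$ and $x$ exchanged. Put

$$\lambda_e=1+b_eT^{-1/4},\qquad d_e^2=|{\bf S}_{qp}-{\bf S}_{rx}|^2+|{\bf S}_{qr}-{\bf S}_{px}|^2. \tag{5}$$

In a ground state $b_e=\frac34|\sin\theta|$ and $d_e=\sqrt6\,|\sin(\theta/2)|$, where $\theta$ is the angle of the fold. If both triangles have $|{\bf S}_\Delta|\le\eta$, these relations hold up to $O(\eta)$, and the two determinants differ by $O(\eta)$.

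Near a colouring we use the vertical component $z_e$ and the deviation $\varphi_e$ of the azimuth from $\sigma_e$. The measure on the sphere is $d\varphi\,dz/4\pi$, and

$$|{\bf S}_\Delta|\le\Big|\sum_{e\in\Delta}z_e\Big|+\sum_{e\in\Delta}\left(|\varphi_e|+z_e^2\right). \tag{6}$$

Call a spin *$\epsilon$-close* to the colouring if $|z|\le\epsilon$ and $|\varphi|\le\epsilon^2$. A rotation through $O(\epsilon)$ about an axis within $O(\epsilon)$ of the plane keeps such a spin $C\epsilon$-close. This gives a propagation rule.

**(P)** Suppose two triangles sharing $e$ have $|{\bf S}_\Delta|\le\epsilon^2$, and $b_e\le\epsilon$. If the first is $\epsilon$-close to a colouring, the second is $C\epsilon$-close to one of its two continuations.

Indeed, up to $O(\epsilon^2)$ both are exact $120^\circ$ triples. As sets, these triples differ by a rotation through $O(\epsilon)$ about ${\bf S}_e$.

The soft modes have the form $z=dh$, where $dh$ is the increment along an edge of a function $h$ on the vertices. Let $V$ be a finite set of vertices and $E$ the set of edges touching it. Given a background $z^0$, define the convex set $\mathcal K_\sigma$ of configurations on $E$ by

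$$|\varphi_e|\le T^{1/2},\qquad z=z^0+dh+\zeta,\qquad |h|\le T^{1/4},\qquad|\zeta_e|\le T^{1/2}, \tag{7}$$

with $h=0$ outside $V$. Impose $\zeta=0$ on the edge from each vertex of $V$ to its left neighbour. The map $(h,\zeta)\mapsto z$ is then triangular with unit Jacobian, so

$${\rm vol}\,\mathcal K_\sigma\ge c^{|E|}\,\mathcal V,\qquad \mathcal V=T^{|E|-|V|/4}. \tag{8}$$

For $z^0=0$, (6) gives an energy $O(T)$ per triangle. Thus every colouring of a large parallelogram with $N$ vertices has weight at least $e^{-o(N)}(cT^{11/4})^N$. This is the mode count of [4].

Now we show that the count is also an upper bound, even if non-coplanarity is rewarded. With free boundaries and fixed $T$,

$$\int e^{-H/2T}\prod_e\lambda_e^{1/8}\,d{\bf S}\le e^{o(N)}\left(CT^{11/4}\right)^N. \tag{9}$$

Each edge is transverse to two of the three lattice directions. By Hölder's inequality it suffices to treat the product of $\lambda_e^{3/16}$ over the non-horizontal edges.

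Split the integral into cells. A cell specifies integers $m_\Delta\ge1$ with $(m_\Delta-1)T^{1/2}\le|{\bf S}_\Delta|<m_\Delta T^{1/2}$. It also specifies, for the non-horizontal edges, powers of two $\Lambda_e\le\lambda_e<2\Lambda_e$. The sign $\lesssim$ will allow a factor $Cm^C$, where $m$ is the largest $m_\Delta$ nearby. The local estimates below are trivial for $m>T^{-1/8}$, so we may assume $m\le T^{-1/8}$. Boundary factors are absorbed in $e^{o(N)}$.

Add the vertices row by row upwards, from left to right. A new vertex $x$ has earlier neighbours $p$ (left), $q$ (lower left) and $r$ (lower right). Its right neighbour is $x'$. Put ${\bf u}={\bf S}_{qp}$, ${\bf v}={\bf S}_{qr}$, ${\bf s}={\bf S}_{qx}$ and $\rho=|{\bf u}-{\bf v}|$. Let $y_x$ be the largest power of two not exceeding $\min\{\Lambda_{qp},\max(1,T^{1/4}/\rho)\}$. We fix the $y_x$ as well; each has at most $1+\log_2\Lambda_{qp}$ values. If $y_x\ge2$, then $b_{qx}\le\rho\le T^{1/4}/2$, and hence $\Lambda_{qx}=1$.

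Once ${\bf s}$ is chosen, the other two new spins are confined to a set of measure $\lesssim T^2$. Both ${\bf s}\cdot{\bf u}$ and ${\bf s}\cdot{\bf v}$ lie within $\lesssim T^{1/2}$ of $1/2$. The remaining coordinate is the azimuth $\psi$ of ${\bf s}$ about ${\bf u}$. Its allowed range has measure $\lesssim T^{1/4}\kappa$ for each of the following values of $\kappa$.

(a) $\kappa=1/\Lambda_{qx}$, if $\Lambda_{qx}\ge2$. Here $|\partial_\psi({\bf s}\cdot{\bf v})|=|\det({\bf u},{\bf s},{\bf v})|\ge\Lambda_{qx}T^{1/4}/2$.

(b) $\kappa=\max(1,T^{1/4}/\rho)$. We have ${\bf s}\cdot{\bf v}=({\bf s}\cdot{\bf u})({\bf u}\cdot{\bf v})+a\cos\psi$. The amplitude $a$ is comparable to $\rho$, since ${\bf u}$ and ${\bf v}$ are at most about $120^\circ$ apart. If $\rho$ is bounded below, the range is $\lesssim T^{1/4}$. If $\rho$ is small, then either $\rho\lesssim T^{1/2}$ or the constraint forces $|\cos\psi|\le1/2$. In both cases the range is $\lesssim T^{1/2}/\rho$.

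(c) $\kappa=\Lambda_{qp}$. The other triangle on $qp$ is already known, and $b_{qp}=\frac34|\sin(\psi-\psi_0)|$ up to an error $\lesssim T^{1/2}$.

(d) $\kappa=1/y_{x'}$, if $y_{x'}\ge2$. The next step requires ${\bf S}_{rx}$, which is ${\bf s}-{\bf v}$ up to an error $\lesssim T^{1/2}$, to lie within $T^{1/4}/y_{x'}$ of a known vector.

The step therefore contributes a volume $\lesssim T^{11/4}\kappa_x$, where

$$\kappa_x\le y_x/\Lambda_{qx}\quad\text{always},\qquad \kappa_x\le1/y_{x'}\quad\text{if }y_{x'}\ge2. \tag{10}$$

Number the non-horizontal edges of a row from left to right, so that $qx$, $rx$, $rx'$ are $j$, $j+1$, $j+2$. Define

$$g_j=\begin{cases}1/\Lambda_j,&\Lambda_{j+2}>1,\\ \min(1,\Lambda_{j+1}/\Lambda_j),&\Lambda_{j+2}=1.\end{cases} \tag{11}$$

Then (10) gives $\kappa_xy_{x'}/y_x\le g_j$. For $y_{x'}=1$ this is immediate. For $y_{x'}\ge2$ it follows from $\Lambda_{j+2}=1$ and $y_{x'}\le\Lambda_{j+1}$. The ratios $y_{x'}/y_x$ cancel along the row.

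Adding the rows downwards gives the same bound with the other parity of $j$. We take the geometric mean of the two bounds. In both cases of (11) one has $g_jg_{j+1}\le1/\Lambda_j$, so $\prod g_j^{1/2}\le\prod\Lambda_j^{-1/4}$. The volume of a cell is therefore at most

$$e^{o(N)}\left(CT^{11/4}\right)^N\prod_\Delta m_\Delta^C\prod_e(1+\log_2\Lambda_e)\,\Lambda_e^{-1/4}.$$

The sums over $m_\Delta$ converge because of the Gaussian weight, and those over $\Lambda_e$ because $3/16<1/4$. This proves (9).

We need a local form of (9). In every state, for finite sets $E'$ of edges and $F'$ of triangles,

$$\mu\Big(\prod_{e\in E'}\lambda_e^{1/32}\Big)\le C^{|E'|},\qquad \mu\Big(\exp\sum_{\Delta\in F'}|{\bf S}_\Delta|^2/4T\Big)\le C^{|F'|}. \tag{12}$$

This is a chessboard estimate [12]. The usual proof on a torus does not accommodate mirrors in three lattice directions, so we give another.

Tile the plane by triangular blocks of side 2. On a block let $w=\exp(-\sum|{\bf S}_\Delta|^2/2T)$. Let $f$ be $w^{-1/2}$ times the product of $\lambda_e^{1/8}$ over the three inner edges. Label finitely many blocks by $w$ or $wf$, and all the others by $1$. These labels are positive, continuous and invariant under the symmetries of a block. Let $\pi(g)$ be the pressure per block when all labels equal $g$. We claim that

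$$\int\prod_Bg_B\,d{\bf S}\le\exp\sum_B\pi(g_B). \tag{13}$$

A row of blocks carrying a word $a$ of labels defines a transfer operator between the $L^2$ spaces of its two boundary lines. Call its norm $\|a\|$. The integral in (13) is at most the product of the norms of the rows.

Stack an even number $M$ of copies of one row, alternately mirrored, and let $Z_M$ be the integral of the stack. Changing the spins on the top and bottom lines alters the integrand by at most a factor $C_T^{|a|}$, where $|a|$ is the length of the word. Hence

$$Z_M\le\|a\|^M\le C_T^{|a|}Z_M.$$

Now cut the same stack into rows inclined at $60^\circ$. A label in the stack depends only on the abscissa of the centre of its block. In an inclined row each abscissa occurs twice in succession. So the stack consists of $M/2+O(|a|)$ rows carrying the word $a^{(2)}$, in which every letter is doubled, and $O(|a|)$ incomplete rows. Letting $M\to\infty$ gives $\|a\|\le\|a^{(2)}\|^{1/2}$.

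After $i$ iterations each letter has become a run of length $m=2^i$. Replacing one label by $1$ between consecutive runs costs a factor $C_T^{|a|}$ and makes the norm factorize. The stack inequality with $M=m$ shows that a run of $g$ has norm at most $e^{m\pi(g)+o(m)}$. Letting $i\to\infty$ gives $\|a\|\le\exp\sum_{g\in a}\pi(g)$, which proves (13).

The passage to an arbitrary state is in the spirit of Hadas and Peled [13]. Let $X$ be the product of $f$ over a set of $b$ blocks, and put $X_0=e^{b[\pi(wf)-\pi(w)]}$. By (8) and (9), $X_0\le C^b$. Place $M$ disjoint translates $X_j$ of $X$, at a fixed density, in a large box. The marginal of $\mu$ on the box is at most $e^{o(M)}$ times the free-boundary measure. Expanding the product and using (13),

$$\mu\Big(\prod_j(1+\epsilon X_j)\Big)\le e^{o(M)}(1+\epsilon X_0)^M.$$

Jensen's inequality gives $\mu(\ln(1+\epsilon X))\le\ln(1+\epsilon X_0)$, and $\epsilon\to0$ gives $\mu(X)\le C^b$. Every edge is an inner edge in at least one of the four block tilings. Hölder's inequality now yields (12).

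Call a triangle *hot* if $|{\bf S}_\Delta|>T^{1/3}$. By (12) this has probability at most $C\exp(-T^{-1/3}/4)$. We shall consider sizes $\ell\le c\ln(1/T)$. The probability of a hot triangle within distance $C\ell$ of the origin is then negligible beside both $e^{-C\ell^2}$ and $T^{C\ell}$.

Next we construct $\mu_T$. Let $A$ be a closed local event in a slab of $R$ rows bordering a lattice line. Let $\vartheta A$ be its mirror image in that line, and $A_0\supset A$ an event depending only on the spins of the line. For every state $\mu$ there is a state $\mu'$ with

$$\mu'(A\cap\vartheta A)\ge\frac{\mu(A)^2}{2R\,\mu(A_0)}. \tag{14}$$

We use the variational principle [14]. States are exactly the translation-invariant minimizers of the free-energy density, and this density is affine and lower semicontinuous.

Let $I(Q)$ be the relative entropy of the marginal of $\mu$ on $Q$ with respect to the uniform measure, and let $\iota$ be its density per vertex. Take for $Q$ a parallelogram of $R$ rows and width $N$, without its right side. Let $Q_0$ be its base. By strong subadditivity, a stack of $M$ translates of $Q$ has relative entropy at least $M[I(Q)-I(Q_0)]$. Taking $M\approx N/R$ gives

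$$I(Q)-I(Q_0)\le RN(\iota+o(1)).$$

Glue copies of the marginal on $Q$ into an infinite column. Mirror alternate copies, and make consecutive ones conditionally independent given their common side. Each copy adds exactly $I(Q)-I(Q_0)$ to the relative entropy, since the top and the base have equal entropies. Fill the plane with independent columns. The free-energy density of this periodic measure exceeds that of $\mu$ by at most $o(1)$.

On one line in every $2R$, away from the sides of the columns, the event $A\cap\vartheta A$ has probability

$$\mu\big(\mu(A|Q_0)^2\big)\ge\mu(A)^2/\mu(A_0).$$

Average over translations and take a weak limit as $N\to\infty$. The limit is a minimizer, hence a state, and it satisfies (14).

Call a spin *aligned* if it is $KT^{1/4}$-close to $\sigma^\circ$; the constant $K$ is fixed below. Let $A_2$ be the event that two given spins of different colours are aligned. For any configuration, the rotations that bring it into $A_2$ have Haar measure at most $C_2T$. The first spin costs $T^{3/4}$, and the rotation about it costs $T^{1/4}$. Hence

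$$\mu(f\,1_{A_2})\le C_2T\mu(f)\quad\text{for rotation-invariant }f\ge0. \tag{15}$$

For a fixed bounded region, some state makes all its spins aligned with probability at least $cT$. To see this, note that by (12) and rotation invariance one triangle lies within a small fixed distance of $\sigma^\circ$ with probability at least $c$. A bounded number of applications of (14), with trivial $A_0$, spreads this event over the region. By (12) we can also require $\lambda_e\le C$ and $|{\bf S}_\Delta|\le CT^{1/2}$ there, losing at most half the probability. By (P), such a configuration can be rotated to be $CT^{1/4}$-close to $\sigma^\circ$. For a suitable $K$ it stays aligned under a set of further rotations of measure at least $cT$.

Let $n=60\ell$, and let $\xi({\bf r})$ be the largest projection of ${\bf r}$ on the directions $0^\circ$, $120^\circ$, $240^\circ$. The *ring* consists of the edges whose midpoints satisfy $|\xi-n|\le3$.

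Start from the aligned edges of the first horizontal row whose midpoints have abscissa within $3$ of $n$. Reflect repeatedly in the top line of the region obtained so far. Each mirror contains two aligned spins of different colours. So (14) and (15) send the normalized probability $p=\mu(A)/C_2T$ to at least $p^2/2R$. A column of height $2^i$ thus has $p\ge\exp(-C2^i)$.

Take a height of order $n$ and keep the part of the column in the sector between $0^\circ$ and $60^\circ$. Reflect it in the $60^\circ$ line and then in the $120^\circ$ line. Keep the upper half and reflect it in the horizontal axis. This closes the ring, and gives a state $\mu_\ell$ in which the ring is aligned with probability at least $Te^{-C\ell}$. We set $\mu_T=\sum_{\ell\ge1}2^{-\ell}\mu_\ell$, so that for all $\ell$

$$\mu_T(\text{the ring is aligned})\ge Te^{-C\ell}. \tag{16}$$

Now we fill the ring with a prescribed colouring. Write $\mu=\mu_T$ and let $V$ be the set of vertices with $\xi<n$. Let $E$ and $F$ be the edges and triangles touching $V$. The boundary of $F$ is a simple closed zigzag inside the ring, which we call the *rim*. Distance along the rim is comparable to Euclidean distance.

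Let $\omega$ be the configuration outside $E$, and $Z(\omega)$ the integral over $E$ of the Boltzmann weight of $F$. Let $\Phi$ be the circulation of $z$ round the rim. Call $\omega$ *good* if the rim is aligned and

$$|\Phi|\le K_1n^2T^{1/2},\qquad Z(\omega)\le e^{K_1n^2}\mathcal V. \tag{17}$$

For a large constant $K_1$, good configurations have probability at least $Te^{-C\ell}$. By (15) and (16), it suffices to enclose each failure of (17) in a rotation-invariant event of probability at most $e^{-K_2n^2}$, with $K_2$ as large as we please. For the first condition use $|\Phi|\le\sum_F|{\bf S}_\Delta|$ and (12).

For the second, add the vertices of $V$ in the order used above, regarding vertices outside $V$ as known. The known neighbours of a new vertex $x$ form an arc containing $p,q,r$. This is because its $60^\circ$ neighbour can lie outside $V$ only if its $0^\circ$ or $120^\circ$ neighbour does too.

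Insert a factor $\lambda_{qp}^{-2}$ for each $x$, and exclude hot triangles nearby. The triangle behind $qp$ is known. As in (c), the spins ${\bf S}_{qx}$ and ${\bf S}_{px}$ then integrate to at most $CT^{7/4}$. Each further spin at $x$ closes a triangle and gives at most $CT$. The weighted integral is therefore at most $C^{|E|}\mathcal V$.

Consider the event that no triangle nearby is hot and $\prod_x\lambda_{qp}\le e^{K_1n^2/4}$. Given $\omega$, its probability is at most $e^{K_1n^2/2}C^{|E|}\mathcal V/Z(\omega)$. Its complement has probability at most $e^{-K_2n^2}$ by (12). These two facts give the required bound on the failure of the second condition.

For good $\omega$ we choose the background $z^0$ as follows. Call the disc of radius $n/2$ about the origin *central*. Pick at least $cn^2$ triangles of $F$ outside it. From each draw a dual path across the rim that avoids the disc, and let it carry an equal share of $\Phi$. This defines a function $\zeta^0$ on the edges that vanishes in the disc and is bounded by $|\Phi|\le T^{1/4}$. Its circulation is $\Phi$ round the rim and $O(T^{1/2})$ round each triangle.

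On the rim, therefore, $z-\zeta^0=dh^0$, where $h^0$ has Lipschitz constant $CT^{1/4}$. Set $h^0$ equal to one of its rim values throughout the central disc. Extend it to $V$ with Lipschitz constant $CT^{1/4}$ [15], and put $z^0=\zeta^0+dh^0$. This background matches the rim, is $O(T^{1/4})$ everywhere, and vanishes in the central disc.

Let $\sigma$ be any colouring equal to $\sigma^\circ$ outside the central disc. By (6), all triangles of $F$ have $|{\bf S}_\Delta|\le CT^{1/2}$ on the set $\mathcal K_\sigma$ of (7). Define a probability measure $\nu_\sigma$ by drawing $\omega$ from $\mu$ conditioned to be good, and then the spins on $E$ uniformly from $\mathcal K_\sigma$. By (8) and (17), its density with respect to $\mu$ is at most $T^{-1}e^{C\ell^2}$. This density vanishes unless the rim is aligned. Hence (15) gives

$$\nu_\sigma(f)\le W\mu(f),\qquad W=e^{C\ell^2},\qquad\text{for rotation-invariant }f\ge0. \tag{18}$$

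The bound is independent of $T$.

The colouring we need is produced by a telescopic hierarchy of domains. If the boundary of a domain $D$ has a single colour, we can *flip* $D$ by exchanging the other two colours inside it. This is a rotation through $180^\circ$ about the boundary spin. It interchanges flat and folded on $\partial D$ and changes the status of no other edge.

Let $2^{j_*}$ be the least power of two not below $3\ell+3$. Choose a vertex $o$ so that the hexagon of side $\ell+1$ about the origin lies in one triangle of $o+2^{j_*}\mathbb T$. Let $\Gamma_j$ be the union of the lattice lines through the vertices of $o+2^j\mathbb T$. A colouring has *level $j$* in a region if its folded edges there are exactly those on $\Gamma_j$. Thus $\sigma^\circ$ has level $0$.

Consider the hexagons of side $2^j$ centred at the vertices of $o+2^{j+1}\mathbb T$. They have disjoint interiors, and their boundaries partition the edges of $\Gamma_j\setminus\Gamma_{j+1}$. At level $j$ each hexagon consists of six flat triangles that are mirror images of one another. Its boundary therefore has a single colour, and it can be flipped.

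Put $r_{j_*}=\ell+1$ and $r_j=r_{j+1}+2^{j+1}$. Suppose the colouring has level $j$ within radius $r_j$. Flipping all the hexagons that meet the disc of radius $r_{j+1}$ gives level $j+1$ in that disc. Starting from $\sigma^\circ$, we reach a colouring $\sigma^*$ in which all edges touching the hexagon of side $\ell$ about the origin are flat. All flips take place within radius $r_0\le26\ell$, and every flipped domain has perimeter at most $36\ell$.

Let us now show that this ${\bf q}=0$ hexagon is a trap. Put $\delta=T^{1/16}$. Take a smooth cutoff $0\le\chi\le1$ that equals $1$ on $[0,1]$ and $0$ beyond $4$. Define $\Psi=\prod_e\chi(d_e^2/\delta^2)$, where the product is over the edges touching the hexagon. In every state and for all $\alpha,\gamma$,

$$\mu(|\mathcal L\Psi|)\le T^{c\ell},\qquad \ell_0\le\ell\le c\ln(1/T), \tag{19}$$

where $\ell_0$ is a constant. The reason is that a crease cannot end inside a flat region.

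Consider a vertex $q$ with no hot triangle, and let ${\bf u}_1,\dots,{\bf u}_6$ be the vectors ${\bf S}_{qv}$ in cyclic order. Suppose the three spokes $2,3,4$ have $d_e\le\epsilon$, where $\epsilon\ge T^{1/6}$ is small. By (P), in a suitable frame ${\bf u}_1,\dots,{\bf u}_5$ have vertical components $O(\epsilon)$ and azimuths $60^\circ$ apart up to $O(\epsilon^2)$. Hence ${\bf u}_1\cdot{\bf u}_5=-1/2+O(\epsilon^2)$. Also ${\bf u}_6\cdot{\bf u}_1$ and ${\bf u}_6\cdot{\bf u}_5$ equal $1/2+O(\epsilon^2)$. It follows that

$$|{\bf u}_6-{\bf u}_1-{\bf u}_5|^2=O(\epsilon^2),$$

so all six spokes have $d_e\le C\epsilon$. In other words, if one spoke is bent by $d\ge CT^{1/6}$, then *any* three consecutive spokes include one bent by at least $d/C$.

The function $\mathcal L\Psi$ vanishes unless all the $d_e$ are at most $2\delta$ and some vertex $q$ of the hexagon has a spoke with $d_e\ge\delta$. Use axes $120^\circ$ apart, in which the hexagon is $|i|,|j|,|i-j|\le\ell$. By symmetry we may assume that $q$ has $i,j\le0$ and $|i-j|\le\ell/2$. The steps $(1,0)$, $(1,1)$, $(0,1)$ are three consecutive spokes, and any $m=\lfloor\ell/2\rfloor$ such steps from $q$ stay in the hexagon.

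If no triangle is hot, we can therefore follow a path of $m$ distinct edges with $\delta C^{-m}\le d_e\le2\delta$. For $\ell\le c\ln(1/T)$ all of them have $\lambda_e\ge T^{-1/8}$. There are at most $C\ell^23^m$ such paths. By (12), each has this property with probability at most $(CT^{1/256})^m$. Since $|\mathcal L\Psi|\le C\ell^4\delta^{-4}$ everywhere, (19) follows. By stationarity it implies

$$\mu(|P_t\Psi-\Psi|)\le t\,T^{c\ell}. \tag{20}$$

We can now bound the correlation function. The function $\Psi$ equals $1$ on the support of $\nu_{\sigma^*}$, so (18) gives $p:=\mu(\Psi)\ge1/W$. Where $\Psi\ne0$ and no triangle is hot, $Y\le C\delta$.

On the other hand $\mu(Y)\ge c_0>0$. Indeed, $Y\ge1$ on the support of $\nu_{\sigma^\circ}$, and we apply (18) with $\ell=1$. The negative part $Y_-$ is bounded by $C$ times the sum of $|{\bf S}_\Delta|$ over the two triangles involved, so $\mu(Y_-)\le CT^{1/2}$.

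With $\tilde Y=\mu(Y)-Y$, it follows that $\mu(\tilde Y\Psi)\ge c_0p/2$. If the constant in $\ell\le c\ln(1/T)$ is small enough, (20) then gives

$$\mu(\tilde Y\,P_s\Psi)\ge c_0p/4\qquad\text{for all }s\le T^{-c\ell}, \tag{21}$$

with a smaller $c$. For Langevin dynamics $G(t)=\mu((P_{t/2}\tilde Y)^2)$. The Cauchy–Schwarz inequality and $\mu(\Psi^2)\le p$ give $G(t)\ge cp$.

For general $\alpha,\gamma$, (21) says that $\Psi$ at time $t$ has covariance at least $c_0p/4$ with the average of $\tilde Y$ over $[0,t]$. The variance of that average is therefore at least $cp$. Taking $\ell=\lceil Ck\rceil$ proves (A).

For Langevin dynamics $G\ge0$, so (3) with $k=c\ln(1/T)$ yields

$$\int_0^\infty G(t)\,dt\ge\exp\left[c\ln^2(1/T)\right]. \tag{22}$$

For $1/T\le t\le\exp[c\ln^2(1/T)]$, (3) reads $\ln G(t)\ge-C[\ln t/\ln(1/T)]^2$. This lower bound has the form proposed in [1], with $\nu=1$ and with the temperature dependence supplied.

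It remains to show that the traps are also emptied. Fix $\ell$, and allow constants $C_\ell$ to depend on it. If $\sigma'$ is obtained from $\sigma$ by flipping one of the hexagons $D$ above, then for rotation-invariant $u$

$$|\nu_\sigma(u)-\nu_{\sigma'}(u)|^2\le C_\ell\,T^{-|\partial D|/4}\,\mu(|\nabla u|^2). \tag{23}$$

We prove this for smooth $u$ by a path argument (compare [16]). It extends to the domain of the Dirichlet form by continuity.

Let $\mathcal S\subset\mathcal K_\sigma$ be the part on which $|\zeta|\le T^{1/2}/2$ everywhere and $|h|\le T^{1/2}/4$ on the vertices of $\partial D$. As in (8), its volume is at least $c^{|E|}T^{|\partial D|/4}\mathcal V$. By (17), both $\mathcal K_\sigma$ and $\mathcal K_{\sigma'}$ have volume at most $C_\ell\mathcal V$.

On $\mathcal S$ the spins of $\partial D$ are within $CT^{1/2}$ of a common axis. Rotate all spins strictly inside $D$ about this axis through an angle $\psi$. This preserves volume and keeps every $|{\bf S}_\Delta|\le CT^{1/2}$. At $\psi=\pi$ it reverses $\varphi$ and $z$ inside $D$. It then maps $\mathcal S$ into $\mathcal K_{\sigma'}$: reverse $h$ at the inner vertices and absorb the boundary mismatch into $\zeta$.

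Let $\varrho_\psi$ be defined like $\nu_\sigma$, with the rotated set $\mathcal S$ in place of $\mathcal K_\sigma$. It satisfies (18) with $W$ replaced by $C_\ell T^{-|\partial D|/4}$. Integrating the derivative in $\psi$ therefore bounds $|\varrho_\pi(u)-\varrho_0(u)|^2$ by the right side of (23).

On the convex set $\mathcal K_\sigma$, the variance of $u$ is at most $C_\ell$ times the mean of $|\nabla u|^2$, by the Poincaré inequality [17]. Together with the volume ratio and (18), this bounds $|\varrho_0(u)-\nu_\sigma(u)|^2$ in the same way. The same applies to $|\varrho_\pi(u)-\nu_{\sigma'}(u)|^2$, and (23) follows.

Now consider Langevin dynamics and let $u_t=P_tY$. Take $s=T^{-k}/2$ and $t=T^{-9\ell-2}$. Choose $\ell=\lceil Ck\rceil$ so that the right side of (20) at time $s$ tends to zero as $T\to0$. The spectral theorem gives $T\mu(|\nabla u_t|^2)\le C/t$. Summing (23) along the telescopic sequence, we find

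$$\nu_{\sigma^\circ}(u_t)-\nu_{\sigma^*}(u_t)\to0. \tag{24}$$

At the earlier time $s$ the two measures are still distinguishable. Away from hot triangles $Y\le C(1-\Psi)+C\delta$. So (18) and (20) give $\nu_{\sigma^*}(u_s)\le o(1)$.

Let $\Xi\le W$ be the density, with respect to $\mu$, of the rotation average of $\nu_{\sigma^\circ}$. Then $Y\ge\Xi/W-Y_-$. Positivity of the operator $P_s$ gives $\mu(\Xi P_s\Xi)\ge\mu(\Xi)^2=1$. Hence

$$\nu_{\sigma^\circ}(u_s)-\nu_{\sigma^*}(u_s)\ge1/W-o(1). \tag{25}$$

By (18), (24) and (25), $\mu(|u_s-u_t|)\ge1/(3W^2)$ for small $T$. The spectral theorem then gives

$$G(2s)-G(2t)\ge\mu\big((u_s-u_t)^2\big)\ge1/(9W^4).$$

Since $G$ is decreasing, this proves (B).

In conclusion, three facts about the pure model (1) have been proved for the state $\mu_T$. (i) The ${\bf q}=0$ domains, which were discarded in [1], occur with a probability at least $e^{-C\ell^2}$ that does not vanish as $T\to0$. Entropy alone preserves them for a time at least $T^{-c\ell}$, for precessional as well as dissipative dynamics. (ii) The Langevin relaxation time exceeds every power of $1/T$. (iii) Telescopic domain rotations undo these traps on successive time scales, so that $G(t)$ falls by a finite amount in each of the windows between $T^{-k}$ and $T^{-Ck}$. No finite set of time scales describes the low-temperature limit. These are equilibrium statements about a rotation-invariant observable. They do not assert a sharp freezing transition, an upper bound on $G(t)$, or a difference between field-cooled and zero-field-cooled samples.

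---

[1] V. B. Cherepanov, arXiv:cond-mat/9407068.

[2] R. Holley and D. Stroock, J. Funct. Anal. **42**, 29 (1981); J.-D. Deuschel and D. Stroock, *ibid.* **92**, 30 (1990).

[3] R. L. Dobrushin and S. B. Shlosman, Commun. Math. Phys. **42**, 31 (1975); C.-E. Pfister, *ibid.* **79**, 181 (1981).

[4] J. T. Chalker, P. C. W. Holdsworth and E. F. Shender, Phys. Rev. Lett. **68**, 855 (1992).

[5] E. F. Shender, V. B. Cherepanov, P. C. W. Holdsworth and A. J. Berlinsky, Phys. Rev. Lett. **70**, 3812 (1993); I. Ritchey, P. Chandra and P. Coleman, Phys. Rev. B **47**, 15342 (1993).

[6] C. L. Henley, arXiv:0811.0026; G.-W. Chern and R. Moessner, Phys. Rev. Lett. **110**, 077201 (2013). For a recent argument in favour of a first-order transition, see C. Glittum and O. F. Syljuåsen, arXiv:2605.26779.

[7] O. Cépas and B. Canals, Phys. Rev. B **86**, 024434 (2012); see also O. Cépas, arXiv:1407.3455.

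[8] M. Taillefumier, J. Robert, C. L. Henley, R. Moessner and B. Canals, Phys. Rev. B **90**, 064419 (2014).

[9] B. B. Le, S.-H. Lee and G.-W. Chern, arXiv:2604.18902; see also arXiv:2601.05933.

[10] D. A. Huse and D. S. Fisher, Phys. Rev. B **35**, 6841 (1987).

[11] P. Mazur, Physica **43**, 533 (1969).

[12] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[13] D. Hadas and R. Peled, arXiv:2206.01276, Proposition 3.8.

[14] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed. (de Gruyter, Berlin, 2011), Chap. 15.

[15] E. J. McShane, Bull. Amer. Math. Soc. **40**, 837 (1934).

[16] P. Caputo, S. Ott and A. Shapira, arXiv:2407.12610.

[17] L. E. Payne and H. F. Weinberger, Arch. Rational Mech. Anal. **5**, 286 (1960); M. Bebendorf, Z. Anal. Anwend. **22**, 751 (2003).
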